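# Explicit Irreducible Representations of Iwahori–Hecke Algebras: Type $E_6$ and a Formula for All Finite Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ram and Taylor computed seminormal representations of the Iwahori–Hecke algebra of type $F_4$ from the character table of the Weyl group. We give a formula which does this for every finite Coxeter group, and we bound the denominators that are needed. In type $E_6$ we write down all the irreducible representations in closed form.

## 1. Introduction

Hoefsmit [8] carried Young's seminormal representations over to the Iwahori–Hecke algebras of classical type. Ram [11] recovered these from analogues of the Jucys–Murphy elements and postponed the types $F_4$, $E_6$ and $E_7$. He also observed that $E_8$ needs more, because its branching rule has multiplicities. Ram and Taylor [12] then settled $F_4$. They obtained traces from the character table of the Weyl group and solved the remaining equations, the last of them by machine.

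For the exceptional Weyl groups themselves, Stembridge [14] has since computed seminormal matrices algorithmically. For the Hecke algebras there are the $W$-graphs of Naruse, Howlett and Yin (see [5]), Lusztig's isomorphism [9], and the tableau models of Poulain d'Andecy [10] for certain representations. These are not adapted to a chain of parabolic subalgebras. We know of no seminormal form for all the irreducible representations of a Hecke algebra of type $E$.

In this paper we prove three results.

1. For every finite Coxeter group, every chain of standard parabolic subgroups and every irreducible character, formula (3.4) gives the corresponding representation of the Hecke algebra in seminormal form (Theorem 3.2). The only representation-theoretic input is the character tables of the group and its parabolic subgroups. Unequal parameters and multiplicities are allowed, and no nonlinear equations have to be solved.

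2. In the exceptional types of rank at least three, the only denominators needed are the Schur elements of the largest proper algebra in the chain (Theorem 3.3). For $F_4$ this removes one of the eight denominators of [12], and the other seven are necessary.

3. For $HE_6\supseteq HD_5\supseteq HD_4$ we determine all $25$ irreducible representations in closed form, without a computer (Theorem 5.1).

For $E_7$, $E_8$, $H_3$ and $H_4$ our result is a formula, and we have not tabulated its values. The main step towards it is Proposition 3.1, which applies the trace argument of [12] to the good elements of Geck and Michel [4]. The passage from a primitive idempotent to matrices is standard. For $E_6$ we compute $T_{w_0}$ in place of the last generator. This leads to representations of the three-string braid group of dimension at most five, which Tuba and Wenzl [15] have classified.

## 2. Preliminaries

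Let $(W,S)$ be a finite Coxeter system. Let $q_s$, $s\in S$, be indeterminates, not necessarily distinct, which agree on conjugate generators. Put $K=k(q_s)$, where $k$ is a real field containing the numbers $\cos(2\pi/m_{st})$. The Iwahori–Hecke algebra $H$ is generated over $K$ by elements $T_s$ which satisfy the braid relations and
$$T_s^2=(q_s-q_s^{-1})T_s+1 .$$
For $J\subseteq S$ we write $W_J$, $H_J$ and $w_J$ for the parabolic subgroup, its Hecke algebra and its longest element. A rational function is *regular* if it is defined when all $q_s$ equal $1$. We call this specialization "$q=1$". We shall use the following known facts.

**FACT 1** [6, Chs. 7–9]. The algebra $H$ is split semisimple. Its irreducible characters $\chi^\nu_H$ take Laurent polynomial values on the basis elements $T_w$ and specialize at $q=1$ to the irreducible characters $\chi^\nu$ of $W$. The branching rules are those of $W$, and the minimal central idempotents $z_\nu$ have regular coefficients.

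**FACT 2** [6, Ch. 7]. If $\varphi^\mu$ is an irreducible matrix representation of $H_J$, then the elements
$$e^\mu_{ij}=\frac1{\sigma_\mu}\sum_{w\in W_J}\varphi^\mu(T_{w^{-1}})_{ji}\,T_w,\qquad\text{where}\quad \sigma_\mu=\sum_{w\in W_J}\varphi^\mu(T_w)_{11}\varphi^\mu(T_{w^{-1}})_{11},$$
are the corresponding matrix units. The Schur element $\sigma_\mu$ is a Laurent polynomial with algebraic integer coefficients, and it is nonzero at $q=1$. The coefficient of the identity in $h\in H_J$ is $\sum_\mu\chi_H^\mu(h)/\sigma_\mu$.

**FACT 3** [6, §9.2]. In the irreducible representation $\lambda$ of $H_J$, the element $T_{w_J}^2$ acts by $c(\lambda)^2$, where
$$c(\lambda)=\prod_r q_r^{\chi^\lambda(r)/\chi^\lambda(1)}.$$
The product is over the reflections $r$ of $W_J$, and $q_r=q_s$ if $r$ is conjugate to $s$.

**FACT 4** [4], [7]. Every conjugacy class $C$ of $W$ contains a *good* element $w_C$. This means that, if $d$ is its order,
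$$T_{w_C}^d=T_{w_{J_1}}^{2m_1}\cdots T_{w_{J_r}}^{2m_r}$$
for some subsets $J_1\supset\cdots\supset J_r$ of $S$ and positive integers $m_i$.

**FACT 5.** If $W\neq1$, every irreducible character of $W$ has a constituent of multiplicity one on some $W_I$ with $I\ne S$. For irreducible $W$ other than $E_8$ and $H_4$ there is a multiplicity-free branching rule. For $E_8$ the fact is read from the tables in [1], and for $H_4\supset H_3$ from the character tables in [6]. Compare the proofs that the Schur indices are $1$ in [2] and [6, §6.3].

**FACT 6** [15, §§2.8–2.9]. Let $X,Y\in GL_r(\mathbb C)$, $r\le5$, satisfy $XYX=YXY$ and act irreducibly. The pair is determined up to conjugacy by the eigenvalues $d_1,\dots,d_r$ of $X$ and the scalar $(XY)^3$. Put $P_i(x)=\prod_{k\ne i}(x-d_k)$. For $i\neq j$ we have $P_i(X)P_j(Y)P_i(X)=Q_{ij}P_i(X)$, where
$$Q_{ij}=\begin{cases}-d_i^2+d_id_j-d_j^2,&r=2,\\ (d_i^2+d_jd_k)(d_j^2+d_id_k),&r=3,\\ -\gamma^{-1}(d_i^2+\gamma)(d_j^2+\gamma)(\gamma+d_id_k+d_jd_l)(\gamma+d_id_l+d_jd_k),&r=4.\end{cases}$$
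Here $k,l$ are the remaining indices and $\gamma$ is a square root of $\det X$.

## 3. Seminormal representations

Order $S$ as $s_1,\dots,s_n$ and let $H_{(i)}$ be the subalgebra generated by $T_{s_1},\dots,T_{s_i}$. Suppose that seminormal representations $\varphi^\mu$ of $H_{(n-1)}$ have been chosen. A representation of $H$ is in *seminormal form* if its restriction to $H_{(n-1)}$ is a block diagonal sum of the $\varphi^\mu$.

We proceed by induction on $n$. Thus we assume that every proper parabolic subalgebra has been given seminormal representations with regular entries.

### 3.1. Determining the traces

Let $w_C$ be as in Fact 4, and adjoin roots of the $q_s$ to $K$ for the moment. For a sequence $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_r)$ of irreducible characters of $W_{J_1},\dots,W_{J_r}$, put
$$y(\boldsymbol\lambda)=\prod_i c(\lambda_i)^{2m_i/d}.$$
Let $Y_C$ be the set of these monomials, and define
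$$\widetilde w_C=T_{w_C}\sum_{y\in Y_C}y^{-1}\prod_{x\in Y_C\setminus\{y\}}\frac{T_{w_C}^d-x^d}{y^d-x^d}.\tag{3.1}$$

**Proposition 3.1.** *For all $\nu$ and $C$ we have $\chi^\nu_H(\widetilde w_C)=\chi^\nu(w_C)$.*

*Proof.* Since the $J_i$ are nested, the products $z_{\boldsymbol\lambda}=z_{\lambda_1}\cdots z_{\lambda_r}$ are orthogonal idempotents with sum $1$. By Facts 3 and 4,
$$T_{w_C}^d=\sum_{\boldsymbol\lambda} y(\boldsymbol\lambda)^dz_{\boldsymbol\lambda}.$$
Hence the sum in (3.1) equals $\sum y(\boldsymbol\lambda)^{-1}z_{\boldsymbol\lambda}$. It is a polynomial in $T_{w_C}$, so it commutes with $T_{w_C}$, and therefore $\widetilde w_C^{\,d}=1$. Thus $\chi_H^\nu(\widetilde w_C)$ is a sum of roots of unity and does not depend on the parameters. By Fact 1, $\widetilde w_C$ is regular and specializes to $w_C$. Setting $q=1$ gives the result. ∎

Fix $\nu$ and put
$$u_\nu=\frac1{|W|}\sum_C|C|\,\chi^\nu(w_C)\,\widetilde w_C.\tag{3.2}$$
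The orthogonality relations of $W$ give $\chi^\psi_H(u_\nu)=\delta_{\psi\nu}$.

By Fact 5 we may choose $I\ne S$ and an irreducible character $\rho$ of $W_I$ which occurs once in $\nu$. Let $e=e_{11}^\rho$. The induced module $He$ has the basis $T_xe^\rho_{i1}$, where $x$ runs over the minimal coset representatives of $W/W_I$. For $h\in H$ define
$$f(h)=\operatorname{Tr}\bigl(He\to He,\ \ a\mapsto u_\nu\,a\,h\,e\bigr).\tag{3.3}$$
Let $V^\psi$ be the irreducible module indexed by $\psi$. Since $He\cong\bigoplus_\psi V^\psi\otimes (V^\psi)^*e$, we obtain
$$f(h)=\sum_\psi\chi_H^\psi(u_\nu)\,\chi_H^\psi(ehe)=\chi^\nu_H(eh).$$
In particular $f(h)$ lies in $K$, and it is regular when $h$ is.

### 3.2. Computing the matrix entries

The idempotent $e$ has rank one on $V^\nu$. Hence $f(h)=v^*(hv)$ for a nonzero vector $v$ and a nonzero functional $v^*$.

Let $\mu$ occur $m_\mu$ times in the restriction of $V^\nu$ to $H_{(n-1)}$. By irreducibility, the vectors $e^\mu_{11}T_yv$ span the $m_\mu$-dimensional space $e^\mu_{11}V^\nu$, and the functionals $v^*T_xe^\mu_{11}$ span its dual. The same holds at $q=1$. So we can choose $x_a^\mu,y_a^\mu\in W$, $1\le a\le m_\mu$, such that
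$$\Gamma_\mu=\Bigl(f\bigl(T_{x^\mu_a}\,e^\mu_{11}\,T_{y^\mu_b}\bigr)\Bigr)_{a,b}$$
is invertible at $q=1$. This choice is made in the group algebra of $W$.

**Theorem 3.2.** *Index rows and columns by triples $(\mu,a,i)$, where $1\le a\le m_\mu$ and $1\le i\le\chi^\mu(1)$. Then*
$$\varphi^\nu(h)_{(\mu,a,i),(\lambda,b,j)}=\sum_{c=1}^{m_\mu}(\Gamma_\mu^{-1})_{ac}\;f\bigl(T_{x^\mu_c}\,e^\mu_{1i}\;h\;e^{\lambda}_{j1}\,T_{y^{\lambda}_b}\bigr)\tag{3.4}$$
*is the irreducible representation of $H$ indexed by $\nu$, in seminormal form. The matrices $\varphi^\nu(T_s)$ have regular entries in $K$ and specialize to a seminormal representation of $W$.*

*Proof.* The value of the functional $v^*T_{x_a^\mu}e^\mu_{1i}$ on the vector $e^\lambda_{j1}T_{y_b^\lambda}v$ is $\delta_{\mu\lambda}\delta_{ij}(\Gamma_\mu)_{ab}$. So these vectors are independent. There are $\dim V^\nu$ of them, so they form a basis, and (3.4) is the matrix of $h$ in this basis.

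For $h\in H_{(n-1)}$ we have $he^\mu_{j1}=\sum_i\varphi^\mu(h)_{ij}e^\mu_{i1}$, which is the seminormal condition. Finally, the matrix units and the $\Gamma_\mu^{-1}$ are regular. ∎

For a multiplicity-free chain, (3.4) is a quotient of two traces. For $E_8\supset E_7$ the matrices $\Gamma_\mu$ have order at most two [1].

### 3.3. Clearing the denominators

Let $W$ have type $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$, with any chain, or type $F_4$, with the multiplicity-free chain of [12]. Put $\mathcal O=\mathbb Z[\frac{1+\sqrt5}2]$ in type $H$ and $\mathcal O=\mathbb Z$ otherwise, and let $k$ be its field of fractions. Let $R$ be obtained from $\mathcal O[q_s^{\pm1}]$ by inverting the Schur elements of $H_{(n-1)}$.

**Theorem 3.3.** *Every irreducible representation of $H$ has a seminormal form with entries in $R$.*

*Proof.* Let $\lambda$ index an irreducible representation of $H_{(n-2)}$, occurring $m_{\mu\lambda}$ times in $\mu$. The last statement of Fact 2, applied to $e^\lambda_{11}$, gives
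$$1/\sigma_\lambda=\sum_\mu m_{\mu\lambda}/\sigma_\mu\in R.$$
The argument below applies at every level of the chain. So we may assume by induction that the $\varphi^\mu$ and the $e^\mu_{ij}$ are defined over $R$.

Let $\Lambda\subset V^\nu$ be the double $R$-dual of $\sum_wRT_wv$. It is a reflexive lattice stable under the $T_w$, and $\Lambda=\bigoplus_{\mu,i}e^\mu_{i1}(e^\mu_{11}\Lambda)$. It suffices to show that the reflexive modules $e_{11}^\mu\Lambda$ are free.

In type $F_4$ they have rank at most one, and $R$ is factorial, so they are free. In the other types they are localizations of reflexive $\mathcal O[q]$-modules. These are projective because $\mathcal O[q]$ has global dimension two. Finitely generated projective modules over a polynomial ring in one variable over a principal ideal domain are free [13]. ∎

Put $[m]=(q^m-q^{-m})/(q-q^{-1})$. The Schur elements of a Weyl group involve only its bad primes and the factors of $[m]$ for its degrees $m$ [6]. So the following denominators suffice, where the first row uses the notation of [12].

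| Chain | Denominators |
|---|---|
| $F_4\supset B_3$ | $[2]_p,\ [3]_p,\ [2]_q,\ [2]_{pq},\ [2]_{p/q},\ [2]_{p^2q},\ [2]_{p^2/q}$ |
| $E_6\supset D_5$ | $2,\ [5],\ [6],\ [8]$ |
| $E_7\supset E_6$ | $2,\ 3,\ [5],\ [8],\ [9],\ [12]$ |
| $E_8\supset E_7$ | $2,\ 3,\ [8],\ [10],\ [12],\ [14],\ [18]$ |

The list in [12] also contains $[3]_q$. Our list for $F_4$ cannot be shortened. Indeed, for a multiplicity-free chain the diagonal entries do not depend on the seminormal basis. Each of the seven polynomials divides the reduced denominator of a diagonal entry of one of the matrices $M_2$, $M_{(2),(1)}$, $M_{14}$, $M_{17}$, $M_{21}$ of [12].

## 4. Branching rules

We number the nodes of $E_6$ as $1-3-4-5-6$, with $2$ joined to $4$. Let $HD_5=\langle T_1,\dots,T_5\rangle$ and $HD_4=\langle T_2,\dots,T_5\rangle$. Write $c(\lambda)=q^{n_\lambda}$.

### 4.1. The branching rules from $HD_5$ to $HD_4$

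The irreducible $HD_5$-modules $V^\mu$ are indexed by pairs of partitions $\mu=\alpha.\beta$ with $|\alpha|+|\beta|=5$ and $|\alpha|>|\beta|$. An empty $\beta$ is omitted. For both $D_5$ and $D_4$, the number $n_{\alpha.\beta}$ is twice the sum of the contents of the boxes.

The restriction of $V^\mu$ to $HD_4$ is the sum of the $V^\kappa$, where $\kappa$ is obtained from $\mu$ by removing a box. Here $V^{11.2}\cong V^{2.11}$, and each of $V^{2.2}$ and $V^{11.11}$ is the sum of two irreducible halves.

### 4.2. The branching rules from $HE_6$ to $HD_5$

These rules are in [1], and the labels are those of [3]. The ten other irreducible representations are the twists of the first ten by $T_i\mapsto-T_i^{-1}$.

| $\nu$ | $n_\nu$ | Restriction to $HD_5$ |
|---|---|---|
| $\phi_{1,0}$ | 36 | $5.$ |
| $\phi_{6,1}$ | 24 | $5.\oplus4.1$ |
| $\phi_{20,2}$ | 18 | $5.\oplus41.\oplus4.1\oplus3.2$ |
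| $\phi_{30,3}$ | 12 | $4.1\oplus31.1\oplus3.2$ |
| $\phi_{15,4}$ | 12 | $32.\oplus3.2$ |
| $\phi_{15,5}$ | 12 | $4.1\oplus3.11$ |
| $\phi_{64,4}$ | 9 | $41.\oplus4.1\oplus31.1\oplus3.2\oplus3.11\oplus21.2$ |
| $\phi_{60,5}$ | 6 | $32.\oplus31.1\oplus22.1\oplus3.2\oplus21.2$ |
| $\phi_{24,6}$ | 6 | $41.\oplus21.2$ |
| $\phi_{81,6}$ | 4 | $311.\oplus31.1\oplus3.2\oplus3.11\oplus21.2\oplus21.11$ |
| $\phi_{90,8}$ | 0 | $31.1\oplus211.1\oplus3.11\oplus111.2\oplus21.2\oplus21.11$ |
| $\phi_{80,7}$ | 0 | $31.1\oplus22.1\oplus211.1\oplus21.2\oplus21.11$ |
| $\phi_{60,8}$ | 0 | $32.\oplus221.\oplus22.1\oplus21.2\oplus21.11$ |
| $\phi_{20,10}$ | 0 | $3.11\oplus111.2$ |
| $\phi_{10,9}$ | 0 | $22.1$ |

## 5. Seminormal representations for $HD_4$, $HD_5$ and $HE_6$

We give the representations in orthogonal form. So $q$ is now a positive real variable, and values at $q=1$ are limits. Since the restrictions in §4.2 are multiplicity free, a diagonal change of basis makes all entries rational in $q$.

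### 5.1. The Iwahori–Hecke algebras $HD_5$ and $HD_4$

Following Hoefsmit [8], give $V^{\alpha.\beta}$ an orthonormal basis $v_L$ indexed by the standard tableaux of shape $(\alpha,\beta)$. If the entry $i$ of $L$ has content $m$, put $x_i=q^{2m}$ when it lies in $\alpha$ and $x_i=-q^{2m}$ when it lies in $\beta$. Define $tv_L=x_1v_L$ and
$$\tau_iv_L=\frac{q-q^{-1}}{1-x_i/x_{i+1}}\,v_L+\sqrt{1-\frac{(q-q^{-1})^2x_ix_{i+1}}{(x_i-x_{i+1})^2}}\;v_{(i,i+1)L},$$
where nonstandard tableaux are omitted. The generators act by
$$T_2=\tau_1,\qquad T_5=t\tau_1t,\qquad T_4=\tau_2,\qquad T_3=\tau_3,\qquad T_1=\tau_4 .$$
We identify $V^{11.2}$ with $V^{2.11}$ by exchanging the two components of each tableau. The halves $V^\pm$ of $V^{2.2}$ are the $\pm1$-eigenspaces of this exchange. For $v\in V^\kappa$ we write $v_\mu$ for its copy in $V^\mu$.

Put $\omega v_L=\operatorname{sgn}(L)v_{L'}$. Here $L'$ is the componentwise transpose of $L$, and $\operatorname{sgn}(L)$ is the sign of the permutation read along the rows of $\alpha$ and then of $\beta$. Then $\omega T_i=-T_i^{-1}\omega$.

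We name the following unit vectors. Each has nonnegative coordinates, and $T_2$ and $T_4$ act on it by $q$:
$$\mathbf a\in V^{4.},\quad \mathbf c\in V^{31.},\quad \mathbf g\in V^{21.1},\quad \mathbf h\in V^{2.11},\quad \mathbf b,\mathbf f\in V^{3.1},\quad \mathbf p,\mathbf p'\in V^{2.2}.$$
The entry $4$ lies in $\beta$ for $\mathbf b$ and $\mathbf p$, and in $\alpha$ for $\mathbf f$ and $\mathbf p'$. Put $\mathbf p^\pm=(\mathbf p\pm\mathbf p')/\sqrt2\in V^\pm$.

The automorphism $T_3\leftrightarrow T_5$ of $HD_4$ preserves the seven modules
$$\kappa=4.,\quad 22.,\quad 1111.,\quad 3.1,\quad 21.1,\quad 111.1,\quad 2.11.\tag{5.1}$$
It also preserves $V^-$ and exchanges $V^{31.}$ with $V^+$. Let $\theta$ be the orthogonal involution which implements this automorphism, normalized as follows.

* It is the identity on $V^{4.}$, $V^{22.}$, $V^{1111.}$ and $V^-$, where $T_3=T_5$.
* It satisfies $\theta\mathbf g=\mathbf g$, $\theta\mathbf h=-\mathbf h$ and $\theta\mathbf c=\mathbf p^+$.
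* The vector $\theta\mathbf b$ is the unit vector with positive coordinates on which $T_2,T_3,T_4$ act by $q$.
* On $V^{111.1}$ and on $V^{211.}\oplus V^{11.11}$ it is $\omega\theta\omega^{-1}$.

Then $(\theta t)^3=1$. On $V^{31.}\oplus V^{2.2}$ this holds because $t$ is the identity on $V^{31.}$ and exchanges $V^+$ with $V^-$. On the modules (5.1), $(\theta t)^3$ is a scalar $\pm1$, so we may take $q=1$. There $\theta$ and $t$ act on the reflection representation $V^{3.1}$ as reflections at an angle $\pi/3$. They act in the induced way on $V^{21.1}=V^{3.1}\otimes V^{22.}$ and on $V^{2.11}=\bigwedge^2V^{3.1}$. The other cases are trivial or follow by applying $\omega$.

### 5.2. The Iwahori–Hecke algebra $HE_6$

Fix $\nu$ in the table of §4.2 and put $V=\bigoplus V^\mu$. We shall give the matrix of the involution $\Delta=q^{-n_\nu}T_{w_0}$. The remaining generator is then
$$T_6=\Delta T_1\Delta .$$
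Conjugation by $\Delta$ induces $T_3\leftrightarrow T_5$ on $HD_4$. By Schur's lemma, for each $\kappa$ in (5.1) there is a matrix $M^\kappa$ such that
$$\Delta v_\mu=\sum_\lambda M^\kappa_{\lambda\mu}\,(\theta v)_\lambda,\qquad v\in V^\kappa.$$
The same formula holds with matrices $F$, $F^{\mathsf T}$ and $N$ for $v$ in $V^{31.}$, $V^+$ and $V^-$, respectively. It holds with matrices $\bar F$, $\bar F^{\mathsf T}$ and $\bar N$ on the images of these three spaces under $\omega$.

Let $d^\kappa$ be the diagonal matrix, indexed by the constituents $\mu=\alpha.\beta$ of $V$ which contain $\kappa$, with entries
$$d^\kappa_\mu=\pm\, q^{\,n_\mu-(n_\nu+2n_\kappa)/3}.$$
The sign is $-$ exactly when $\beta=(1)$, or when $\kappa=2.11$ and $\beta=(2)$.

For $d=d^\kappa=\operatorname{diag}(d_1,\dots,d_r)$ with $\kappa$ in (5.1), define the *standard matrix* $M(d)$ as follows. If $r=1$, put $M(d)=d$. If $2\le r\le4$, put
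$$M_{ij}=\pm\sqrt{\frac{Q_{ij}}{P_i(d_i)P_j(d_j)}}\quad(i\neq j),\qquad M_{ii}=d_i^2\Bigl(d_i+\sum_{j\ne i}(d_j-d_i)M_{ij}^2\Bigr).\tag{5.2}$$
Here $Q_{ij}$ is as in Fact 6 with $\gamma=-1$, and the sign is $-$ exactly when $d_i$ and $d_j$ are both positive.

The case $r=5$ occurs only for $\nu=\phi_{80,7}$ and $\kappa=21.1$. In the order $31.1,\ 21.2,\ 22.1,\ 21.11,\ 211.1$ we then have $d=-\operatorname{Sym}^4\operatorname{diag}(q,-q^{-1})$. We put
$$M(d)=-\operatorname{Sym}^4\left(\frac1{[2]}\begin{pmatrix}-1&\sqrt{[3]}\\ \sqrt{[3]}&1\end{pmatrix}\right),\tag{5.3}$$
written in the orthonormal basis $\binom4j^{1/2}x^{4-j}y^j$, $0\le j\le4$.

Finally, with rows indexed by $3.2,\ 21.2$ and with $31.1$ indexing the second column, put
$$\Phi(m)=\frac1{\sqrt{[6+m]+[6-m]}}\begin{pmatrix}\sqrt{[6+m]}&\sqrt{[6-m]}\\ \sqrt{[6-m]}&-\sqrt{[6+m]}\end{pmatrix}.$$

**Theorem 5.1.** *The irreducible representation $\nu$ of $HE_6$ is obtained as follows. Take $M^\kappa=M(d^\kappa)$ for each $\kappa$ in (5.1), and multiply by $-1$ the rows and columns named in the table. Take $F$ and $\bar F$ from the table, and put*
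$$N=(d^{2.2})^{-1}F\,(d^{31.})^{-1}F^{\mathsf T}(d^{2.2})^{-1},\qquad \bar N=(d^{11.11})^{-1}\bar F\,(d^{211.})^{-1}\bar F^{\mathsf T}(d^{11.11})^{-1}.\tag{5.4}$$

| $\nu$ | Row and column to be negated | $F$ | $\bar F$ |
|---|---|---|---|
| $\phi_{1,0},\phi_{6,1},\phi_{15,5},\phi_{20,10},\phi_{10,9}$ | none | | |
| $\phi_{15,4},\phi_{24,6}$ | none | $1$ | |
| $\phi_{20,2},\phi_{30,3}$ | none | $-1$ | |
| $\phi_{64,4}$ | $3.11$ in $M^{2.11}$ | $\Phi(-3)$ | |
| $\phi_{60,5}$ | $31.1$ in $M^{21.1}$, and $22.1$ in $M^{22.}$ | $\Phi(0)$ | |
| $\phi_{81,6}$ | $21.11$ in $M^{2.11}$ | $\Phi(2)\operatorname{diag}(1,-1)$ | $-1$ |
| $\phi_{90,8}$ | $111.2$ in $M^{111.1}$ | $-1$ | $-1$ |
| $\phi_{80,7},\phi_{60,8}$ | none | $1$ | $-1$ |

The proof occupies the next two subsections. We start from the representation, which is known to exist, and show that it has this form.

### 5.3. Determining the blocks up to signs

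By Theorem 3.3 the representation is defined for all $q>0$. The $T_i$ are symmetric for the positive definite form $\sum_w\varphi^\nu(T_w)^{\mathsf T}\varphi^\nu(T_w)$. So we may identify the module isometrically with $V=\bigoplus V^\mu$, analytically in $q$. This identification is unique up to one sign for each $\mu$, and $\Delta$ becomes a symmetric orthogonal matrix.

**Lemma 5.2.** *We have $(M^\kappa d^\kappa)^3=1$ for each $\kappa$ in (5.1), and (5.4) holds.*

*Proof.* Let $w_4$, $w_5$ and $w_5'$ be the longest elements for the nodes $\{2,\dots,5\}$, $\{1,\dots,5\}$ and $\{2,\dots,6\}$. The elements $w_5w_4$ and $w_5'w_4$ have length $8$ and permute the simple roots of $D_4$. On the plane orthogonal to $D_4$ they act as the simple reflections of a group of type $A_2$. Hence
$$w_0=(w_5w_4)(w_5'w_4)(w_5w_4)w_4,$$
and the lengths add, since $8+8+8+12=36$.

Now $T_{w_4}$ commutes with $T_{w_5}$, $T_{w_5'}$ and $T_{w_0}$. Moreover $T_{w_0}$ conjugates $T_{w_5}$ to $T_{w_5'}$, and $T_{w_0}^2$ is central. It follows that
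$$(T_{w_0}T_{w_5})^3=T_{w_0}^4T_{w_4}^2 .$$
On $V^{\alpha.\beta}$ we have $T_{w_5}=(-1)^{|\beta|}q^{n_{\alpha.\beta}}t$. Indeed, Schur's lemma and Fact 3 give this up to sign, and the sign is seen at $q=1$. The identification of $V^{11.2}$ with $V^{2.11}$ changes the sign of $t$. Both assertions now follow from Fact 3 and $(\theta t)^3=1$. ∎

The matrix $F$ has order two only for $\phi_{64,4}$, $\phi_{60,5}$ and $\phi_{81,6}$. There (5.4) reads
$$N=\operatorname{diag}(q^{-3},q^3)\,F\operatorname{diag}(q^m,-q^{-m})\,F^{\mathsf T}\operatorname{diag}(q^{-3},q^3),$$
with $m=-3$, $0$ and $2$, respectively. Since $N^2=1$ and $\det N=-1$, the trace of $N$ vanishes. This gives $F_{11}^2:F_{21}^2=[6+m]:[6-m]$. So $F=\Phi(m)$ up to the signs of its rows and columns.

**Lemma 5.3.** *If $M=M^\kappa$ and $d=d^\kappa$ act irreducibly for $q\ne1$, then $M$ is conjugate to $M(d)$ by a constant diagonal matrix of signs.*

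*Proof.* The case $r=1$ is clear. Put $X=d$ and $Y=MdM$. Then $XYX=YXY=M$ and $(XY)^3=1$.

Let $r=5$. The matrix (5.3) satisfies the same relations. It acts irreducibly with $d$, because its last row has no zero entry. By Fact 6 the two pairs are conjugate. The conjugating matrix commutes with $d$, so it is diagonal. Since $M$ and $M(d)$ are both symmetric, its entries may be taken to be $\pm1$.

Let $2\le r\le4$. Fact 6 gives the value of $M_{ij}^2$ in (5.2). For $r=4$ we have $\det d=1$, and $\gamma=1$ would make $M_{ij}$ unbounded near $q=1$, so $\gamma=-1$. The diagonal entries of $M^2=1$ and $MdM=d^{-1}Md^{-1}$ give the formula for $M_{ii}$.

By §4.2, both signs occur among the $d_i$, each at most twice. When $d_i=\pm q^x$ and $d_j=\pm q^y$ have the same sign, $x$ and $y$ are nonzero. So (5.2) shows that no off-diagonal entry vanishes for any $q>0$, including $q=1$. The signs can therefore be found at $q=1$.

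There $M$ and the sign matrix $d$ generate a representation of $\mathfrak S_3$. It has exactly one two-dimensional constituent, since with none or two some off-diagonal entry would vanish. Hence, at $q=1$,
$$M=d+\tfrac32\bigl(u_-u_-^{\mathsf T}-u_+u_+^{\mathsf T}\bigr)+\tfrac{\sqrt3}2\bigl(u_+u_-^{\mathsf T}+u_-u_+^{\mathsf T}\bigr),\tag{5.5}$$
where $u_\pm$ is a unit vector in the $\pm1$-eigenspace of $d$. Making the coordinates of $u_\pm$ in these eigenspaces positive gives the signs in (5.2). ∎

The limit of (5.2) shows that the squares of these coordinates are $x/(x-y)$ and $y/(y-x)$ when the eigenspace has dimension two.

It remains to check irreducibility. For $q\neq1$ the $d_i$ are distinct, so each irreducible summand is spanned by coordinate vectors. A summand of dimension one needs $d_i=\pm1$, and one of dimension two needs $d_id_j=-1$. By §4.2 this leaves only the following possible splittings.

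* In $\phi_{80,7}$, the index $22.1$ might split off from $M^{21.1}$. Then $V^{22.1}$ would be stable under $\Delta$, contradicting the irreducibility of $V$.
* In $\phi_{90,8}$, the matrices $M^{3.1}$ and $M^{111.1}$ might be diagonal, and $M^{2.11}$ might split into $\{3.11,111.2\}$ and $\{21.2,21.11\}$. We exclude these cases below.

### 5.4. Determining the signs

The remaining signs are constant, so we put $q=1$. Write
$$A=M^{4.},\quad B=M^{3.1},\quad \bar B=M^{111.1},\quad G=M^{21.1},\quad U=M^{2.11},\quad Z=M^{22.}.$$
Entries are written $A(\mu,\lambda)$ and so on, and the two indices of $F$ may be given in either order.

The element $s_6=\Delta s_1\Delta$ commutes with the group $\mathfrak S_5$ generated by $s_2=(12)$, $s_4=(23)$, $s_3=(34)$ and $s_1=(45)$. Every $V^\mu$ is multiplicity free for this group. Write $v^*=\theta v$. If $M$ and $M'$ are the blocks of $\Delta$ belonging to $v$ and $v'$, then
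$$\langle v'^*_\lambda,\,s_6v^*_\mu\rangle=\sum_\xi M(\mu,\xi)\,\langle v'_\xi,s_1v_\xi\rangle\,M'(\xi,\lambda).\tag{5.6}$$

By §5.1, $s_1$ acts on the $\mathfrak S_3$-fixed vectors as follows. Each of the other $V^\mu$ has at most one fixed line.

| $\mu$ | Action of $s_1$ |
|---|---|
| $41.$ | $\frac14\begin{pmatrix}-1&\sqrt{15}\\ \sqrt{15}&1\end{pmatrix}$ on $(\mathbf a,\mathbf c)$ |
| $4.1$ | $\mathbf a\leftrightarrow\mathbf b$; $\mathbf f$ is fixed |
| $31.1$ | $\mathbf b\leftrightarrow\mathbf c$; $\frac13\begin{pmatrix}-1&\sqrt8\\ \sqrt8&1\end{pmatrix}$ on $(\mathbf f,\mathbf g)$ |
| $3.2$ | $\mathbf f\leftrightarrow\mathbf p$; $\mathbf b$ and $\mathbf p'$ are fixed |
| $3.11$ | $\mathbf f\leftrightarrow\mathbf h$; $\mathbf b\mapsto-\mathbf b$ |
| $21.2$ | $\mathbf g\leftrightarrow\mathbf p$; $\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix}$ on $(\mathbf p',\mathbf h)$ |
| $21.11$ | $\mathbf g\leftrightarrow\mathbf h$ |

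We have $\mathbf b^*=(\mathbf b+\sqrt3\,\mathbf f)/2$ and $\mathbf f^*=(\sqrt3\,\mathbf b-\mathbf f)/2$. The vectors $\mathbf a,\mathbf b^*,\mathbf p^+$ are fixed by $\mathfrak S_4$, and $\mathbf c,\mathbf f^*,\mathbf g,\mathbf h^*,\mathbf p^-$ have $\mathfrak S_4$-type $31$. A combination of the latter has $\mathfrak S_5$-type $32$ if $s_1$ fixes it, and type $311$ if $s_1$ negates it. The vectors of type $41$ are then found by orthogonality. We need the following ones.

| $\mu$ | Basis | Type $41$ | Type $32$ | Type $311$ |
|---|---|---|---|---|
| $3.2$ | $\mathbf b^*,\mathbf p^+$ | $(\sqrt3,-\sqrt2)$ | | |
| $31.1$ | $\mathbf c,\mathbf f^*,\mathbf g$ | $(2\sqrt3,1,4\sqrt2)$ | $(\sqrt3,2,-\sqrt2)$ | $(-\sqrt6,2\sqrt2,1)$ |
| $3.11$ | $\mathbf f^*,\mathbf h^*$ | $(1,2)$ | | $(2,-1)$ |
| $21.11$ | $\mathbf g,\mathbf h^*$ | | $(1,-1)$ | $(1,1)$ |
| $21.2$ | $\mathbf g,\mathbf h^*,\mathbf p^-$ | | | $(-\sqrt3,-1,\sqrt6)$ |

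We also use the vectors $\bar v=\omega v$. We have $\omega(v_\mu)=(-1)^j\bar v_{\mu'}$, where $j$ boxes of $\mu$ are read after the box containing $5$. Also $\theta$ fixes $\bar{\mathbf g}$ and $\bar{\mathbf h}$. Applying $\omega$ to the first table gives
$$\langle\bar{\mathbf p}^+,s_1\bar{\mathbf g}\rangle<0\ \text{ in }V^{21.11},\qquad \langle\bar{\mathbf f},s_1\bar{\mathbf g}\rangle>0\ \text{ in }V^{211.1},\qquad \langle\bar{\mathbf h},s_1\bar{\mathbf g}\rangle<0\ \text{ in }V^{21.2}.$$
Applying it to the second shows that $-\sqrt6\,\bar{\mathbf c}-2\sqrt2\,\bar{\mathbf f}^*+\bar{\mathbf g}\in V^{211.1}$ and $2\bar{\mathbf f}^*+\bar{\mathbf h}\in V^{111.2}$ have type $311$.

The vectors $\mathbf a_{41.}$ and $\mathbf f^*_{4.1}$ have type $41$, the vector $\mathbf c_{\lambda.}$ has type $\lambda$, and $\mathbf g_{211.1}$ and $\bar{\mathbf g}_{31.1}$ have type $311$. If $v$ is one of these, the component of $s_6v$ in $V^\mu$ is a multiple of the corresponding vector above. The next table gives some of its coordinates, computed from (5.6) up to positive factors. The last column gives their required signs, up to a common factor.

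| | $v$ | $\mu$ | Basis | Coordinates | Signs |
|---|---|---|---|---|---|
| (a) | $\mathbf a_{41.}$ | $3.2$ | $\mathbf b^*,\mathbf p^+$ | $A(41.,4.1)B(4.1,3.2)$; $A(41.,41.)F(41.,3.2)$ | $+\,-$ |
| (b) | $\mathbf f^*_{4.1}$ | $31.1$ | $\mathbf c,\mathbf g$ | $B(4.1,3.2)F(3.2,31.1)$; $B(4.1,31.1)G(31.1,31.1)$ | $+\,+$ |
| (c) | $\mathbf c_{\lambda.}$ | $31.1$ | $\mathbf c,\mathbf f^*,\mathbf g$ | $F(\lambda.,3.2)F(3.2,31.1)$; $F(\lambda.,3.2)B(3.2,31.1)$; $F(\lambda.,21.2)G(21.2,31.1)$ | as for type $\lambda$ |
| (d) | $\mathbf c_{\lambda.}$ | $3.11$ | $\mathbf f^*,\mathbf h^*$ | $F(\lambda.,3.2)B(3.2,3.11)$; $F(\lambda.,21.2)U(21.2,3.11)$ | as for type $\lambda$ |
| (e) | $\mathbf c_{\lambda.}$ | $21.11$ | $\mathbf g,\mathbf h^*$ | $F(\lambda.,21.2)G(21.2,21.11)$; $F(\lambda.,21.2)U(21.2,21.11)$ | as for type $\lambda$ |
| (f) | $\mathbf g_{211.1}$ | $31.1$ | $\mathbf c,\mathbf f^*$ | $G(211.1,21.2)F$; $G(211.1,31.1)B(31.1,31.1)$ | $-\,+$ |
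| (g) | $\mathbf g_{211.1}$ | $21.2$ | $\mathbf h^*,\mathbf p^-$ | $G(211.1,21.11)U(21.11,21.2)$; $G(211.1,21.2)N$ | $-\,+$ |
| (h) | $\mathbf g_{211.1}$ | $3.11$ | $\mathbf f^*,\mathbf h^*$ | $G(211.1,31.1)B(31.1,3.11)$; $G(211.1,21.11)U(21.11,3.11)$ | $+\,-$ |
| (i) | $\bar{\mathbf g}_{31.1}$ | $211.1$ | $\bar{\mathbf c},\bar{\mathbf f}^*$ | $-G(31.1,21.11)\bar F$; $G(31.1,211.1)\bar B(211.1,211.1)$ | $+\,+$ |
| (j) | $\bar{\mathbf g}_{31.1}$ | $111.2$ | $\bar{\mathbf f}^*,\bar{\mathbf h}$ | $G(31.1,211.1)\bar B(211.1,111.2)$; $-G(31.1,21.2)U(21.2,111.2)$ | $+\,+$ |

Each sum (5.6) used here has one term, except the first in (c). There $\langle\mathbf p^+,s_1\mathbf p^+\rangle$ is $\frac12$ in $V^{3.2}$ and $-\frac14$ in $V^{21.2}$. Since $F$ is orthogonal, that sum equals $\frac34F(\lambda.,3.2)F(3.2,31.1)$.

We can now finish the irreducibility check for $\phi_{90,8}$. The off-diagonal entries of $G$ are nonzero. If $U$ splits, then (h) and (j) force $B$ and $\bar B$ to be diagonal, and $V^{3.11}\oplus V^{111.2}$ is a submodule. So $U$ does not split. Its off-diagonal entries are therefore nonzero, and (h) and (j) show that $B$ and $\bar B$ are not diagonal.

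Three further relations are needed. As an $\mathfrak S_5$-module, $V^{\alpha.1}$ is induced from $V^{\alpha.}$. So, for $\lambda\supset\alpha$, there is a unique $\mathfrak S_5$-map $\pi:V^{\alpha.1}\to V^{\lambda.}$ which is the identity on $V^{\alpha.}$. The corresponding component of $s_6$ is $\eta_\lambda\pi$ for a scalar $\eta_\lambda$. We use the cases $(\alpha,\lambda)=(22,32)$, $(22,221)$ and $(31,311)$. Formula (5.6) gives
$$\eta_\lambda=\tfrac12Z(\lambda.,32.)Z(32.,22.1)-\tfrac12Z(\lambda.,221.)Z(221.,22.1)\qquad(\lambda=32,\ 221),$$
where absent entries are zero, and
$$\eta_{311}=\tfrac34F(311.,3.2)F(3.2,31.1).$$

A basis vector with $3$ in $\beta$ is $s_3s_1$ applied to one with $5$ in $\beta$, and the off-diagonal entries in §5.1 are positive. The tableau with $3$ in $\beta$ has a positive coefficient in $\mathbf g$ and a negative one in $\bar{\mathbf g}$. Averaging over $\mathfrak S_3$, we find that $\langle\mathbf c,\pi\mathbf g\rangle>0$ in the first case and $\langle\bar{\mathbf c},\pi\bar{\mathbf g}\rangle<0$ in the other two. So (5.6) gives:

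* (k) $F(32.,21.2)\,G(21.2,22.1)$ has the sign of $\eta_{32}$.
* (l) $\bar F\,G(21.11,22.1)$ has the sign of $\eta_{221}$.
* (m) $\bar F\,G(21.11,31.1)$ has the sign of $\eta_{311}$.

We now fix the free signs of the $V^\mu$ and read off all other signs. Diagonal entries are given by (5.5). For the seven representations in the first two rows of the table in Theorem 5.1, the free signs already account for everything.

* **$\phi_{20,2}$.** Make $A$ and $B$ standard. As $A(41.,41.)=\frac25$, relation (a) gives $F=-1$.

* **$\phi_{30,3}$.** Make $B$ standard. As $G=-1$, relation (b) gives $F=-1$.

* **$\phi_{64,4}$.** Make $B$ standard and the first column of $F$ positive. By (c), $F=\Phi(-3)$ and $G$ is standard. By (d), $U(21.2,3.11)<0$. As $A(41.,41.)=-\frac12$, relation (a) shows that $A$ is standard.

* **$\phi_{60,5}$.** Make $B$ standard, the first column of $F$ positive, and $G(21.2,22.1)>0$. By (c), $F=\Phi(0)$ and $G(21.2,31.1)<0$. As $\eta_{32}=-\frac14Z(32.,22.1)$, relation (k) gives $Z(32.,22.1)<0$.

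* **$\phi_{81,6}$.** Make $B$ standard, the first column of $F$ positive, and $G(21.2,21.11)<0$. By (c), $F(3.2,31.1)<0$ and $G$ is standard. By (d), $U(21.2,3.11)>0$, and by (e), $U(21.2,21.11)<0$. By (m), $\bar F=-1$.

* **$\phi_{90,8}$.** Make $G$ and $B$ standard and $U(21.2,111.2)>0$. Here $N=-1$ and $B(31.1,31.1)=\bar B(211.1,211.1)=\frac12$. By (g) and (h), $U$ is standard. By (f) and (i), $F=\bar F=-1$. By (j), $\bar B(211.1,111.2)<0$.

* **$\phi_{80,7}$.** Make $G$ standard. Its row $211.1$ is then negative, and its row $31.1$ has signs $(-,+,-,+,-)$. Here $B=\bar B=N=-1$. By (f), $F=1$. By (g), $U$ is standard. By (i), $\bar F=-1$.

* **$\phi_{60,8}$.** Make $G$ and $Z$ standard. By (e), $U$ is standard. As $\eta_{32}=-\eta_{221}=\sqrt6/8$, relations (k) and (l) give $F=1$ and $\bar F=-1$.

These are the signs in Theorem 5.1, and the proof is complete. ∎
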